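\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\qn}{\mathsf{qn}}
\DeclareMathOperator{\diam}{diam}

\title{Layout of Graphs with Bounded Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{queue-number} of a graph is the least $q$ such that, for some ordering of the vertices, the edges can be split into $q$ sets, none of which contains a nested pair. A family of subsets of $\R^d$ has \emph{density} at most $\rho$ if every cube meets at most $\rho$ members that are at least as wide as the cube. We prove three results.

(1) The intersection graph of a family of density at most $\rho$ in $\R^d$ has queue-number bounded by a function of $d$ and $\rho$. The same holds in doubling metric spaces.

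(2) Consequently, in every fixed dimension, queue-number is bounded for contact graphs of sphere packings, intersection graphs of balls with bounded clique number, $k$-nearest-neighbour graphs, well-shaped meshes and greedy spanners. By Koebe's theorem, this extends to all dimensions the theorem that planar graphs have bounded queue-number.

(3) Every proper minor-closed family has representations of bounded density in bounded dimension. Thus (1) also contains the known boundedness theorems for graphs of bounded tree-width and for graphs excluding a minor.

The proof of (1) is short and does not use product structure. It encodes the vertices as words and sorts them in a \emph{wreath product order}.
\end{abstract}

\section{Introduction}

In a \emph{queue layout}, the vertices of a graph are placed on a line and the edges are distributed among \emph{queues}, so that no edge lies strictly inside another edge of its queue. The fewest queues that suffice is the \emph{queue-number}. This parameter was introduced by Heath, Leighton and Rosenberg \cite{HLR,HR}, and the basic problem about it is to decide for which graph families it is bounded. Sparsity is not enough, since graphs of maximum degree three have unbounded queue-number \cite{Wood08}.

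Dujmovi\'c, Morin and Wood \cite{DMW} proved that queue-number is bounded on graphs of bounded tree-width, and tied the parameter to three-dimensional grid drawings. The first two of their open problems concerned planar graphs. These were settled by Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood \cite{DJMMUW}, who bounded the queue-number of planar graphs and of every proper minor-closed family. Their main tool is the \emph{product structure theorem}: each planar graph is contained in the strong product of a path and a graph of bounded tree-width. Product structure also handles some geometric families, including nearest-neighbour graphs in the plane \cite{DMW23} and intersection graphs of \emph{congruent} balls with bounded clique number \cite{DHJLW}.

Planar graphs are exactly the contact graphs of disc packings \cite{Koebe}. Their natural counterparts in higher dimensions are therefore the contact graphs of sphere packings with arbitrary radii. This is the setting to which Miller, Teng, Thurston and Vavasis \cite{MTTV} extended the planar separator theorem. The results above do not reach it. Packings in $\R^3$ contain three-dimensional grids, so they exclude no minor. Also, one ball can touch every ball of an arbitrarily large square grid (rest the grid on a half-space and apply an inversion). In the strong product of a graph of bounded tree-width and a graph of bounded degree, by contrast, every neighbourhood has bounded tree-width.

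Our first main result (Theorem~\ref{thm:main}) bounds the queue-number of the intersection graph of any family of sets of bounded \emph{density} in $\R^d$. The sets may have any shapes and sizes, and need not be connected. The only requirement is that no region is met by many sets larger than itself.

The second main result (Theorem~\ref{thm:geometric}) applies this to sphere packings and to other standard sparse graphs of computational geometry. To our knowledge, no constant bound was known for sphere packings in $\R^3$, or for intersection graphs of arbitrary discs with bounded clique number.

The third main result (Theorem~\ref{thm:minor}) places the earlier theorems within the new one. Graphs of bounded tree-width have bounded density on the line, and every proper minor-closed family has bounded density in some dimension. Bounded queue-number for these families is of course known, and our constants are much worse than the known ones. Still, Sections~\ref{sec:words} and~\ref{sec:main}, together with Koebe's theorem and a volume estimate, give a new and short proof of the planar case.

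The proof has two ingredients. The first is a sequence of finer and finer grids, no two of which share a wall. Listing the grid cells that contain a vertex gives a word, and the words of adjacent vertices disagree in at most $d$ of their common positions. Shifted grids are a standard device (see \cite{Chan}), and keeping the boundaries of different scales apart is an idea used by Lang and Schlichenmaier \cite{LS}. The second ingredient is the wreath product order on words, which comes from string rewriting \cite{Sims}. It plays the part of the recursion on layers in the tree-width proofs of \cite{DMW,Wiechert}. What joins the two ingredients is that the ranks of the letters, on which this order depends, can be chosen greedily, once for each cell.

Section~\ref{sec:background} gives the definitions and states the results. Section~\ref{sec:words} treats the order on words, and Section~\ref{sec:main} proves the main theorem. Sections~\ref{sec:geometric} and~\ref{sec:minor} bound the density of geometric graphs and of minor-closed families. Section~\ref{sec:open} lists open problems.

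\section{Background and Results}\label{sec:background}

Graphs are finite and simple. Distances and diameters in $\R^d$ are measured in the maximum norm, and cubes are axis-parallel. Balls, nearest neighbours and spanners in $\R^d$ have their usual Euclidean meaning.

\subsection{Density}

A \emph{representation} of a graph $G$ in a metric space $X$ assigns to each vertex $v$ a set $S_v\subseteq X$ with $0<\diam S_v<\infty$, so that $S_u\cap S_v\neq\emptyset$ for each edge $uv$. Sets of non-adjacent vertices are allowed to intersect. Let $\rho$ be a positive integer. The representation has \emph{density} at most $\rho$ if, for every $r>0$ and every $B\subseteq X$ with $\diam B\le r$,
\[
|\{v : S_v\cap B\neq\emptyset \text{ and } \diam S_v\ge r\}|\le\rho .
\]
Low density originates in motion planning \cite{SOBV}, and the resulting graphs were studied by Har-Peled and Quanrud \cite{HQ}. Subdividing a cube gives the following fact for $X=\R^d$ and each positive integer $t$:
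\begin{equation}\label{eq:scale}
\text{a set of diameter at most $tr$ meets at most $t^d\rho$ sets $S_v$ of diameter at least $r$.}
\end{equation}
A metric space is \emph{$\lambda$-doubling} if, for all $r$, each set of diameter at most $r$ is covered by $\lambda$ sets of diameter at most $r/2$. In such a space \eqref{eq:scale} holds with $\lambda^{\lceil\log_2t\rceil}$ in place of $t^d$.

\begin{lemma}\label{lem:assouad}
For each $\lambda$ there are $d$ and $c$ such that every graph with a representation of density at most $\rho$ in a $\lambda$-doubling space has one of density at most $c\rho$ in $\R^d$.
\end{lemma}

\begin{proof}
Assouad \cite{Assouad} proved that there are integers $d$ and $C$, depending only on $\lambda$, such that every $\lambda$-doubling space has a map $f$ into $\R^d$ with
\[
C^{-1}\operatorname{dist}(x,y)^{1/2}\le\|f(x)-f(y)\|\le C\operatorname{dist}(x,y)^{1/2}.
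\]
Use the sets $f(S_v)$. If $\diam B\le r$ then $\diam f^{-1}(B)\le C^2r^2$. If $\diam f(S_v)\ge r$ then $\diam S_v\ge r^2/C^2$. Now apply the doubling form of \eqref{eq:scale} with $t=C^4$.
\end{proof}

\subsection{Queue Layouts}

Given a total order $<$ of $V(G)$, edges $uv$ and $u'v'$ are \emph{nested} if $u<u'<v'<v$. A \emph{queue} is a set of edges containing no nested pair. The \emph{queue-number} $\qn(G)$ is the least number of queues partitioning $E(G)$, over all orders. The following is proved in Section~\ref{sec:main}.

\begin{theorem}\label{thm:main}
If $G$ has a representation of density at most $\rho$ in $\R^d$, then
\[
\qn(G)\le 16^{(d+1)12^d\rho}.
\]
\end{theorem}

With Lemma~\ref{lem:assouad} this gives a statement that does not mention coordinates.

\begin{corollary}\label{cor:doubling}
If $G$ has a representation of density at most $\rho$ in a $\lambda$-doubling metric space, then $\qn(G)$ is bounded by a function of $\lambda$ and $\rho$.\qed
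\end{corollary}

The analogue of Theorem~\ref{thm:main} for stack-number is false. The strong product of three paths is represented by a packing of unit cubes in $\R^3$, and such products have unbounded stack-number \cite{EHMNSW}.

\subsection{Geometric Graphs}

A convex body $S\subseteq\R^d$ is \emph{$\alpha$-fat} if it contains a cube of side $\alpha\diam S$. Balls are $d^{-1/2}$-fat. The \emph{ply} of a family of bodies is the largest number of them whose interiors share a point. A \emph{packing} is a family of ply one. The \emph{$k$-nearest-neighbour graph} of a finite point set joins each point to $k$ points closest to it, with ties broken arbitrarily. For $t>1$, the \emph{greedy $t$-spanner} examines the pairs of points in order of increasing distance, and joins a pair unless it is already linked by a path of length at most $t$ times that distance. In Section~\ref{sec:geometric} we prove the following.

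\begin{theorem}\label{thm:geometric}
Fix $d$, $k$, $\alpha>0$ and $t>1$. Each of the following families has bounded queue-number:
\begin{enumerate}
\item[(a)] intersection graphs of $\alpha$-fat convex bodies in $\R^d$ with ply at most $k$, and in particular contact graphs of sphere packings in $\R^d$;
\item[(b)] $k$-nearest-neighbour graphs in $\R^d$;
\item[(c)] graphs of simplicial complexes in $\R^d$ whose maximal faces are $\alpha$-fat $d$-simplices;
\item[(d)] greedy $t$-spanners in $\R^d$.
\end{enumerate}
\end{theorem}

For comparison, when $d\ge2$, the separator theorem of \cite{MTTV} and the path-width bound of \cite{DMW} give $\Oh(n^{1-1/d})$ queues for a packing of $n$ spheres.

\subsection{Tree-Width and Minors}

A \emph{tree-decomposition} of $G$ assigns a \emph{bag} of vertices to each node of a tree, so that each edge lies in a bag and the bags containing any given vertex form a non-empty subtree. Its \emph{width} is the largest bag size minus one, and the \emph{tree-width} of $G$ is the least possible width. The \emph{torso} of a bag is the subgraph it induces, with its intersection with each neighbouring bag made into a clique. A minor-closed family is \emph{proper} if it omits some graph. Section~\ref{sec:minor} proves the following.

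\begin{theorem}\label{thm:minor}
\textup{(a)} Every graph of tree-width at most $k$ has a representation of density at most $7(k+1)$ in $\R$.

\textup{(b)} For every proper minor-closed family there are $d$ and $\rho$ such that each of its graphs has a representation of density at most $\rho$ in $\R^d$.
\end{theorem}

Hence the case $d=1$ of Theorem~\ref{thm:main} gives $2^{\Oh(k)}$ queues for tree-width $k$. Wiechert \cite{Wiechert} proved the sharper bound $2^k-1$. For planar graphs, the bound $49$ of \cite{DJMMUW} has been lowered to $33$ by Pupyrev \cite{Pupyrev}. The closest precedent for part (b) is due to Dvo\v{r}\'ak et al.\ \cite{DGLTU}, who represent proper minor-closed families by touching comparable boxes. Such boxes need not have bounded density.

\subsection{Three-Dimensional Drawings}

An $A\times B\times C$ \emph{drawing} puts the vertices at distinct points of a grid with these dimensions, so that the straight edges neither cross nor pass through other vertices. Dujmovi\'c, Morin and Wood \cite{DMW} showed that the $n$-vertex graphs of a family have $\Oh(1)\times\Oh(1)\times\Oh(n)$ drawings exactly when the family has bounded track-number. Dujmovi\'c, P\'or and Wood \cite{DPW} showed that track-number is bounded exactly when queue-number is. So all the families in Theorem~\ref{thm:geometric} have bounded track-number and have such drawings. For balls we obtain a characterisation.

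\begin{corollary}
Fix $d$, and let $\mathcal G$ be a family of intersection graphs of balls in $\R^d$. Then $\mathcal G$ has either all or none of these properties:
\begin{enumerate}
\item[(a)] bounded clique number;
\item[(b)] bounded queue-number;
\item[(c)] $\Oh(1)\times\Oh(1)\times\Oh(n)$ drawings.
\end{enumerate}
\end{corollary}

\begin{proof}
The ply is at most the clique number, so (a) implies (b) by Theorem~\ref{thm:geometric}. In any order, a clique on $2q$ vertices has $q$ pairwise nested edges, so (b) implies (a). The equivalence of (b) and (c) was recalled above.
\end{proof}

\section{Ordering Words}\label{sec:words}

Let $A$ be a totally ordered alphabet in which each letter has a \emph{rank} in $\{1,\dots,p\}$. Let $W_r$ be the set of words whose letters all have rank at most $r$. Thus $W_0$ contains only the empty word. We define a total order $\prec$ on $W_r$ by induction on $r$.

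For $r\ge1$, each $w\in W_r$ has a unique factorisation
\[
w=w_0\,a_1\,w_1\cdots a_k\,w_k
\]
in which $a_1,\dots,a_k$ are letters of rank $r$, and the \emph{blocks} $w_0,\dots,w_k$ are in $W_{r-1}$. Call $k$ the \emph{count} of $w$. Words in $W_r$ are compared first by count. If the counts agree, the sequences $(w_0,a_1,w_1,\dots,a_k,w_k)$ are compared lexicographically, using the order of $W_{r-1}$ for blocks and the order of $A$ for letters. This extends the order of $W_{r-1}$. The resulting order on $W_p$ is the \emph{wreath product order}. Two letters of equal rank, viewed as words, compare as they do in $A$.

A word is \emph{tame} if in each of its non-empty prefixes the largest rank occurs exactly once. The \emph{profile} of a tame word is the set of these largest ranks. For example, a word with ranks $2,1,1,4,3,3$ is tame with profile $\{2,4\}$. The empty word and all one-letter words are tame. Although tame words can be arbitrarily long, there are at most $2^p$ profiles.

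\begin{lemma}\label{lem:order}
Let $x,x',y,y'$ be words.
\begin{enumerate}
\item[(a)] If $y\prec y'$, then $xy\prec xy'$.
\item[(b)] If $x\prec x'$, and $y$ and $y'$ are tame with the same profile, then $xy\prec x'y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both parts for words in $W_r$, by induction on $r$. They are vacuous for $r=0$. Let $r\ge1$. Counts add under concatenation. The factorisation of $xy$ is that of $x$ followed by that of $y$, except that the last block of $x$ and the first block $y_0$ of $y$ merge into one block.

(a) If $y$ has smaller count than $y'$, we are done. Otherwise the counts agree. If $y_0\prec y_0'$, apply induction to the merged blocks. If $y_0=y_0'$, the entry that decides between $y$ and $y'$ also decides between $xy$ and $xy'$.

(b) Let $P$ be the common profile. Both $y$ and $y'$ have count $1$ if $r\in P$, and both have count $0$ otherwise. In either case, $y_0$ and $y_0'$ are tame with profile $P\setminus\{r\}$.

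If $x$ has smaller count than $x'$, then $xy$ has smaller count than $x'y'$. So suppose that $x$ and $x'$ both have count $k$. Then $xy$ and $x'y'$ have equal counts. If the factorisations of $x$ and $x'$ differ before the last block, then their first difference also decides between $xy$ and $x'y'$. Otherwise they agree before the last block, and $x_k\prec x'_k$. By induction $x_ky_0\prec x'_ky'_0$, and this is the first difference between the factorisations of $xy$ and $x'y'$.
\end{proof}

To apply part (b), we must choose the ranks so that prescribed words are tame. A greedy choice suffices.

\begin{lemma}\label{lem:ranks}
Let $Y$ be a set of words over a finite totally ordered alphabet, each of which has strictly increasing letters. Suppose that, for each letter $a$, there are fewer than $p$ non-empty words $y$ such that $ya$ is a prefix of a word in $Y$. Then the letters can be given ranks in $\{1,\dots,p\}$ so that every word in $Y$ is tame.
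\end{lemma}

\begin{proof}
Treat the letters in increasing order. When $a$ is reached, consider the non-empty words $y$ such that $ya$ is a prefix of a word in $Y$. All their letters already have ranks. Give $a$ a rank that differs from the largest rank in each such $y$. Fewer than $p$ ranks are excluded, so this is possible. If the largest rank occurs exactly once in $y$, then the same now holds in $ya$. The result follows by induction on the length of the prefix.
\end{proof}

\section{Density and Queue Layouts}\label{sec:main}

We first set up the grids. For an integer $j\ge1$ and a point $s\in\R^d$, let
\[
c_j(s)=\big(j,\ \lfloor 2^js_1+\tfrac12\rfloor,\ \dots,\ \lfloor 2^js_d+\tfrac12\rfloor\big)\in\Z^{d+1}.
\]
A \emph{cell of level $j$} is the set of points with a given value of $c_j$. It is a half-open cube of side $2^{-j}$, centred at a point of $2^{-j}\Z^d$. A \emph{wall of level $j$} is an odd multiple of $2^{-j-1}$. For reals $\sigma<\tau$, the difference $\lfloor 2^j\tau+\frac12\rfloor-\lfloor 2^j\sigma+\frac12\rfloor$ is the number of walls of level $j$ in $(\sigma,\tau]$. No real number is a wall of two levels.

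\begin{lemma}\label{lem:grid}
\textup{(a)} If $\|s-s'\|<2^{-\ell-1}$, then $c_j(s)\ne c_j(s')$ for at most $d$ levels $j\le\ell$. For every $j\le\ell$ we have $c_j(s')-c_j(s)\in\{0\}\times\{-1,0,1\}^d$.

\textup{(b)} As $s$ ranges over a cell of level $j$, the sequence $(c_1(s),\dots,c_{j-1}(s))$ takes at most $2^d$ values, and all but at most $d$ of its entries are constant.
\end{lemma}

\begin{proof}
(a) Walls of level at most $\ell$ are multiples of $2^{-\ell-1}$. So in each coordinate at most one of them separates $s$ from $s'$, and it belongs to only one level.

(b) Walls of level less than $j$ are multiples of $2^{-j}$. The projection of the cell to a coordinate axis contains just one such multiple, namely its midpoint. The sequence is therefore determined by which coordinates of $s$ are less than the corresponding midpoints. The entry $c_i(s)$ can vary only if one of the $d$ midpoints is a wall of level $i$.
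\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\{S_v:v\in V(G)\}$ be a representation of density at most $\rho$, scaled so that all diameters are less than $1/8$. Put
\[
p=2^d(d+6^d\rho)+1 .
\]

\medskip\noindent\textbf{Words for the vertices.}
For each vertex $v$, choose a point $s_v\in S_v$, and define the integer $\ell(v)\ge1$ by
\[
2^{-\ell(v)-3}\le\diam S_v<2^{-\ell(v)-2}.
\]
The \emph{word} of $v$ is
\[
w(v)=c_1(s_v)\,c_2(s_v)\cdots c_{\ell(v)}(s_v).
\]
The alphabet consists of the elements of $\Z^{d+1}$ that occur in these words, ordered lexicographically. This order is preserved by translations, and the letters of each $w(v)$ are strictly increasing.

Consider the vertices that have a given word, of length $\ell$. Their sets have diameter at least $2^{-\ell-3}$ and meet one cell of level $\ell$. By \eqref{eq:scale} there are at most $8^d\rho$ of them. Give them distinct \emph{indices} in $\{1,\dots,8^d\rho\}$.

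\medskip\noindent\textbf{Factorisations for the edges.}
Name the ends of each edge $uv$, once and for all, so that $\ell(u)\le\ell(v)$. Since $S_u$ meets $S_v$,
\[
\|s_u-s_v\|\le\diam S_u+\diam S_v<2^{-\ell(u)-1}.
\]
By Lemma~\ref{lem:grid}(a), the words $w(u)$ and $w(v)$ differ in $m\le d$ of the first $\ell(u)$ positions. Cutting at these positions gives
\begin{equation}\label{eq:factor}
\begin{aligned}
w(u)&=x\;a_1\,y_1\;a_2\,y_2\cdots a_m\,y_m,\\
w(v)&=x\;b_1\,y_1\;b_2\,y_2\cdots b_m\,y_m\;z,
\end{aligned}
\end{equation}
where $a_h\ne b_h$ are letters, and $x,y_1,\dots,y_m,z$ are possibly empty words. Let $Y$ be the set of all the words $y_1,\dots,y_m,z$, taken over all edges. (The initial factors $x$ are not included.)

\begin{claim}\label{claim:few}
For each letter $a$, there are fewer than $p$ non-empty words $y$ such that $ya$ is a prefix of a word in $Y$.
\end{claim}

\begin{proof}
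Let $K$ be the cell corresponding to $a$, and let $j$ be its level. Suppose that $ya$ is a prefix of one of the factors $y_1,\dots,y_m,z$ of an edge $uv$. Then $s_v\in K$ and
\[
y=c_{i+1}(s_v)\cdots c_{j-1}(s_v),
\]
where $i$ is the position just before that factor. By Lemma~\ref{lem:grid}(b), each value of $i$ gives at most $2^d$ words $y$. It remains to show that $i$ takes at most $d+6^d\rho$ values.

Suppose the factor is $y_h$. It occurs at the same positions in $w(u)$, so $s_u\in K$ as well. Also $c_i(s_u)=a_h\ne b_h=c_i(s_v)$. Thus $c_i$ is not constant on $K$. By Lemma~\ref{lem:grid}(b), this leaves at most $d$ values of $i$.

Suppose the factor is $z$. Then $i=\ell(u)<j\le\ell(v)$, and so
\[
\diam S_v<2^{-j-2}\le\diam S_u .
\]
As $s_v\in K$, the set $S_v$ lies in the cube of side $6\cdot2^{-j-2}$ concentric with $K$. Hence $S_u$ meets this cube. By \eqref{eq:scale} there are at most $6^d\rho$ such vertices $u$, and hence at most $6^d\rho$ values of $i$.
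\end{proof}

\noindent\textbf{The layout.}
By Claim~\ref{claim:few} and Lemma~\ref{lem:ranks}, we can assign ranks in $\{1,\dots,p\}$ so that every word in $Y$ is tame. Order the vertices according to the wreath product order of their words, breaking ties by index. Denote this order by $<$. The \emph{type} of an edge $uv$ with factorisation \eqref{eq:factor} consists of:
\begin{enumerate}
\item[(i)] the number $m$;
\item[(ii)] for each $h$, the ranks of $a_h$ and $b_h$, and the vector $b_h-a_h$;
\item[(iii)] the profiles of $y_1,\dots,y_m$ and $z$;
\item[(iv)] the index of $u$, and whether $u<v$ or $v<u$.
\end{enumerate}

\begin{claim}\label{claim:monotone}
If $uv$ and $u'v'$ have the same type and $u\neq u'$, then either $u<u'$ and $v<v'$, or $u'<u$ and $v'<v$.
\end{claim}

\begin{proof}
Use primes for the factors of $u'v'$. The vertices $u$ and $u'$ are distinct and have the same index, so $w(u)\ne w(u')$. Therefore the sequences
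\[
(x,a_1,y_1,\dots,a_m,y_m)\quad\text{and}\quad(x',a'_1,y'_1,\dots,a'_m,y'_m)
\]
differ. Let $f\ne f'$ be their entries in the first place where they do. By symmetry assume that $f\prec f'$.

Let $g$ and $g'$ be the factors of $w(v)$ and $w(v')$ in the same place. If that place holds $x$ or some $y_h$, then $g=f$ and $g'=f'$. Otherwise $f=a_h$ and $g=b_h$ for some $h$. By (ii), $a_h$ and $a_h'$ have equal rank, $b_h$ and $b_h'$ have equal rank, and the second pair is a translate of the first. In both cases $g\prec g'$.

The factors before $f$ and $f'$ concatenate to the same word $e$. By (ii), the factors before $g$ and $g'$ also concatenate to a common word $\bar e$. Lemma~\ref{lem:order}(a) gives
\[
ef\prec ef'\quad\text{and}\quad\bar eg\prec\bar eg'.
\]
Now append the remaining factors of \eqref{eq:factor}, one at a time. At each step, the two sides of an inequality receive either letters of equal rank, or words of $Y$ with equal profile. These are tame words with the same profile, so the inequality persists by Lemma~\ref{lem:order}(b). At the end, $w(u)\prec w(u')$ and $w(v)\prec w(v')$.
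\end{proof}

Two edges of the same type point in the same direction, by (iv). If $u'v'$ were nested inside $uv$, we would thus have $u<u'<v'<v$ or $v<v'<u'<u$. Both contradict Claim~\ref{claim:monotone}. So the edges of each type form a queue.

\medskip\noindent\textbf{The number of queues.}
The number of types is at most
\[
\sum_{m=0}^d\big(p^2\,3^d\,2^p\big)^m\cdot2^p\cdot 8^d\rho\cdot2
\;\le\;\big(p^2\,3^d\,2^p\big)^d\cdot2^p\cdot4\cdot8^d\rho .
\]
We have $12^d\rho<p\le2\cdot12^d\rho$. Hence $p^23^d\le p^3\le2^p$ and $4\cdot8^d\rho\le4p\le2^p$. So there are at most $2^{2p(d+1)}\le16^{(d+1)12^d\rho}$ types.
\end{proof}

\section{Density of Geometric Graphs}\label{sec:geometric}

Theorem~\ref{thm:geometric} rests on two estimates. The first is a standard volume argument.

\begin{lemma}\label{lem:fat}
A family of $\alpha$-fat convex bodies in $\R^d$ with ply at most $k$ has density at most $\lfloor k(3/\alpha)^d\rfloor$.
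\end{lemma}

\begin{proof}
Let $B$ be a cube of side $r$, and let $S$ be a body of diameter at least $r$ containing a point $q\in B$. Shrink $S$ towards $q$ until its diameter is $r$. The result lies in $S$, lies in the cube of side $3r$ concentric with $B$, and has volume at least $(\alpha r)^d$. No point is interior to more than $k$ of the shrunken bodies. Comparing volumes gives the bound.
\end{proof}

Call a graph whose vertices are points of $\R^d$ \emph{$\tau$-lanky} if, for all $r$, each cube of side $r$ contains an end of at most $\tau$ edges of length at least $r$. Up to a factor depending on $d$, this is the notion introduced by Le and Than \cite{LT}.

\begin{lemma}\label{lem:lanky}
A $\tau$-lanky graph in $\R^d$ without isolated vertices has a representation of density at most $2\cdot4^d\tau$ in $\R^d$.
\end{lemma}

\begin{proof}
Let $S_v$ consist of $v$ and its neighbours. Let $B$ be a cube of side $r$, and let $B'$ be the concentric cube of side $2r$. Suppose that $S_v$ meets $B$ and $\diam S_v\ge r$. If $v\in B'$, take a longest edge at $v$. Otherwise take an edge from $v$ to a point of $B$. In both cases the edge has length at least $r/2$ and an end in $B'$. There are at most $4^d\tau$ such edges, and each is taken for at most two vertices.
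\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geometric}]
By Theorem~\ref{thm:main}, it is enough to bound the density. For (a), use Lemma~\ref{lem:fat}.

For (b), represent each point by the ball centred there that passes through its $k$th nearest neighbour. These balls have bounded ply \cite{MTTV}, for the following reason. Given a point $q$, cover $\R^d$ by $\Oh_d(1)$ cones with apex $q$ and angular diameter at most $60^\circ$. Suppose that one cone contains $k+1$ centres, other than $q$, of balls having $q$ in their interior. Then the ball whose centre is farthest from $q$ has the other $k$ centres in its interior, which is impossible. Now apply Lemma~\ref{lem:fat}.

For (c), an edge of length at least $r$ with an end in a cube $B$ of side $r$ lies in a $d$-simplex that has diameter at least $r$ and meets $B$. By Lemma~\ref{lem:fat} there are at most $(3/\alpha)^d$ such simplices, each with $\binom{d+1}2$ edges. So Lemma~\ref{lem:lanky} applies.

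For (d), Le and Than \cite{LT} proved that greedy $t$-spanners in $\R^d$ are $\tau$-lanky, where $\tau$ depends only on $d$ and $t$. Again Lemma~\ref{lem:lanky} applies.
\end{proof}

\section{Density of Minor-Closed Families}\label{sec:minor}

This section proves Theorem~\ref{thm:minor}; nothing above depends on it. We begin by gluing representations along a tree-decomposition. As in \cite{DGLTU}, each new piece is inserted as a very small copy. Call a representation \emph{tidy} if its sets are finite and the sets of each clique have a common point.

\begin{lemma}\label{lem:tidy}
A graph with a representation of density at most $\rho$ in $\R^d$ has a tidy one of density at most $9^d\rho+\rho^2$.
\end{lemma}

\begin{proof}
For each non-empty clique $C$, choose a point $q_C$ in a set $S_v$ of least diameter with $v\in C$. Let $S'_u$ consist of two distinct points of $S_u$ and all the points $q_C$ with $u\in C$. This representation is tidy, and $\diam S'_u\le3\diam S_u$.

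Suppose that $\diam B\le r\le\diam S'_u$ and that $S'_u$ meets $B$. Then $\diam S_u\ge r/3$. By \eqref{eq:scale}, at most $9^d\rho$ such vertices $u$ have a point of $S_u$ within distance $r$ of $B$. For any other such $u$, the set $B$ contains a point $q_C\in S_v$, where $v$ is a neighbour of $u$ and $r<\diam S_v\le\diam S_u$. There are at most $\rho$ choices for $v$. Taking $S_v$ itself as the test set shows that each gives at most $\rho$ choices for $u$.
\end{proof}

\begin{lemma}\label{lem:glue}
Suppose that $G$ has a tree-decomposition in which each torso has a tidy representation of density at most $\rho$ in $\R^d$. Then $G$ has a representation of density at most $(6^d+1)\rho$ in $\R^d$.
\end{lemma}

\begin{proof}
We may assume that no bag is empty. Root the tree and number its nodes $1,\dots,N$, with parents before children. We place a scaled and translated copy $\{S^i_v\}$ of the representation of torso $i$, for each $i$ in turn. Write $P_i$ for the finite set of points it uses.

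Place the first copy arbitrarily, and put $\delta_1=\diam P_1$. For $i>1$, the vertices shared by bag $i$ and its parent form a clique of the parent torso. Let $q_i$ be a common point of their sets in the parent's copy (any point, if there are no shared vertices). Choose $0<\delta_i\le\delta_{i-1}/2$ so that distinct points of $P_1\cup\dots\cup P_{i-1}$ are more than $6\delta_i$ apart. Place copy $i$ so that $P_i$ avoids all earlier points and $\diam(P_i\cup\{q_i\})\le\delta_i$. Put $\delta_{N+1}=0$.

The sets $T_v=\bigcup_iS^i_v$ represent $G$. Let $f(v)$ be the first node whose bag contains $v$. If $v$ is in a later bag $j$, then it is also in the parent bag, and $S^j_v$ lies within distance $\delta_j$ of the point $q_j$ of its set there. Following parents and summing a geometric series, we find:
\begin{equation}\label{eq:near}
\text{if $f(v)<i$, then each point of $T_v$ is within distance $2\delta_i$ of }\textstyle\bigcup_{j<i}S^j_v .
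\end{equation}
Taking $i=f(v)+1$ gives $\diam T_v\le2\diam S_v^{f(v)}\le2\delta_{f(v)}$.

Let $\diam B\le r$, and consider the vertices $v$ such that $T_v$ meets $B$ and $\diam T_v\ge r$. If there are any, let $i$ be the last index with $r\le2\delta_i$. They all have $f(v)\le i$.

If $f(v)=i$, then $S^i_v$ has diameter at least $r/2$, and by \eqref{eq:near} it comes within distance $2\delta_{i+1}<r$ of $B$. By \eqref{eq:scale} there are at most $6^d\rho$ such vertices.

If $f(v)<i$, then by \eqref{eq:near} some $S^j_v$ with $j<i$ has a point within distance $2\delta_i$ of $B$. This neighbourhood of $B$ has diameter at most $6\delta_i$, so it contains at most one point of $P_1\cup\dots\cup P_{i-1}$. That point belongs to a single copy, and so to at most $\rho$ sets.
\end{proof}

Next we treat surfaces. They are closed and connected, and carry a metric of constant curvature $1$, $0$ or $-1$.

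\begin{lemma}\label{lem:surface}
Such a surface of Euler genus at most $k$ is $\lambda$-doubling, where $\lambda$ depends only on $k$.
\end{lemma}

\begin{proof}
A locally isometric covering map does not increase distances, and it maps balls onto balls of the same radius. Hence we may check the doubling condition in a covering surface, at the cost of a change in the constant. The universal cover settles curvature $1$ and $0$. For curvature $-1$ it settles all scales $r\le16$.

Now let the curvature be $-1$ and let $r>16$. Passing to a double cover, assume that the surface is orientable. Its area is $\Oh(k)$. By the collar theorem \cite[\S4.1]{Buser}, the simple closed geodesics of length at most $2\operatorname{arcsinh}1$ number $\Oh(k)$ and have disjoint embedded collars. Outside the collars, the injectivity radius is at least $\operatorname{arcsinh}1$. Inside a collar, the closed curves at constant distance from its geodesic have length less than $3$.

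By the area bound, the part outside the collars is covered by $\Oh(k)$ unit balls. Each half of a collar lies within distance $2$ of a perpendicular from its geodesic to its boundary, and this perpendicular is a shortest path in the surface. So the whole surface lies within distance $2$ of $\Oh(k)$ shortest paths, some of which are single points.

Let $\diam B\le r$. The points of $B$ within distance $2$ of one such path are within distance $2$ of a subpath of length at most $r+4$. Cut this subpath into five pieces of length at most $r/4$. Their $2$-neighbourhoods have diameter at most $r/4+4\le r/2$. Thus $\Oh(k)$ such sets cover $B$.
\end{proof}

A graph $H$ is \emph{$k$-almost-embeddable} if, after deleting at most $k$ \emph{apex} vertices, it is a union $H_0\cup H_1\cup\dots\cup H_s$ with $s\le k$ and the following properties.
\begin{enumerate}
\item[(i)] $H_0$ is embedded in a closed surface of Euler genus at most $k$, and $H_1,\dots,H_s$ are pairwise vertex-disjoint.
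\item[(ii)] There are discs $D_1,\dots,D_s$ in the surface whose interiors are disjoint from each other and from $H_0$. The vertices common to $H_0$ and $H_i$ lie on the boundary of $D_i$.
\item[(iii)] If these vertices are $x_1,\dots,x_q$ in order around $D_i$, then $H_i$ has a path-decomposition $(B_1,\dots,B_q)$ of width at most $k$ with $x_j\in B_j$ for all $j$.
\end{enumerate}

\begin{lemma}\label{lem:almost}
For each $k$ there are $d$ and $\rho$ such that every $k$-almost-embeddable graph has a representation of density at most $\rho$ in $\R^d$.
\end{lemma}

\begin{proof}
In each $D_i$ add a vertex $z_i$ adjacent to $x_1,\dots,x_q$. By adding further vertices and edges, extend the embedded graph to a simplicial triangulation of the surface. We use the circle packing theorem for closed surfaces \cite{CdV,Mohar}. It provides a metric of constant curvature $1$, $0$ or $-1$, and a round disc for each vertex. The discs have embedded and pairwise disjoint interiors. Discs of adjacent vertices touch, and the points of contact around each disc follow the cyclic order of the triangulation.

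Let $w$ be a vertex of $H_i$, $i\ge1$, lying in the bags $B_a,\dots,B_b$. Give $w$ the arc of the circle of $z_i$ that runs through its points of contact with $x_a,\dots,x_b$, extended very slightly at both ends. Each point of that circle is in at most $k+1$ of these arcs, and adjacent vertices of $H_i$ have intersecting arcs.

We claim that the family of all discs and arcs has density bounded in terms of $k$. Let $\diam B\le r$. First suppose that the curvature is non-negative or that $r\le1$. Enclose $B$ in a ball of radius $r$, and let $\tilde B$ be a ball of radius $r$ in the universal cover that maps onto it. A disc of diameter at least $r$ has radius at least $r/2$. By comparing areas as in Lemma~\ref{lem:fat}, only $\Oh(1)$ lifts of such discs meet $\tilde B$. The boundary of each lift meets $\tilde B$ in an arc of length $\Oh(r)$, and this meets $\Oh(k)$ of the assigned arcs of length at least $r$. So $\Oh(k)$ discs and arcs of diameter at least $r$ meet $B$.

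Now suppose that the curvature is $-1$ and $r>1$. The surface has area $\Oh(k)$, so only $\Oh(k)$ discs have diameter at least $1$. The circumference of a hyperbolic disc is at most its area plus $2\pi$. Hence the circles of $z_1,\dots,z_s$ have total length $\Oh(k)$, and only $\Oh(k^2)$ arcs have length at least $1$. This proves the claim.

Represent each non-apex vertex by its disc, its arc, or their union if it has both. In the last case the two intersect, since $x_j\in B_j$. If the set of a vertex has diameter at least $r$ and meets $B$, then its disc or its arc has diameter at least $r/2$ and comes within distance $r/2$ of $B$. By the claim, Lemma~\ref{lem:surface} and the doubling form of \eqref{eq:scale}, these sets have bounded density. Represent each apex vertex by the whole surface, which adds at most $k$ to the density. Finally, apply Lemma~\ref{lem:assouad}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
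(a) Take a tree-decomposition of width at most $k$. In each torso, represent every vertex by $\{0,1\}\subseteq\R$. This representation is tidy and has density at most $k+1$. Apply Lemma~\ref{lem:glue}.

(b) Robertson and Seymour \cite{RS} proved that for each proper minor-closed family there is a $k$ such that every graph in the family has a tree-decomposition with $k$-almost-embeddable torsos. Apply Lemmas~\ref{lem:almost} and~\ref{lem:tidy} to each torso, and then Lemma~\ref{lem:glue}.
\end{proof}

\section{Open Problems}\label{sec:open}

\begin{enumerate}
\item For fixed $d$, is the queue-number of an intersection graph of balls in $\R^d$ bounded by a polynomial in its clique number? Our bound is exponential.

\item Can Theorem~\ref{thm:minor}(b) be proved without the structure theorem of Robertson and Seymour? By Theorem~\ref{thm:main}, such a proof would bound the queue-number of proper minor-closed families without that theorem.

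\item Do graphs with representations of bounded density in $\R^d$ have bounded nonrepetitive chromatic number?
\end{enumerate}

\end{document}
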